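\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{\times}}
\newcommand{\mf}{\mathfrak}
\newcommand{\git}{/\!\!/}
\newcommand{\pri}{\mathrm{pri}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Large Hamiltonian reductions with a symplectic resolution]{On the classification of large Hamiltonian reductions admitting a symplectic resolution}
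\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy and Schedler showed that the Hamiltonian reduction attached to a non-trivial $3$-large representation of a reductive group has no symplectic resolution if the group has finite abelianization. We decide the existence of a projective symplectic resolution for all $8$-large representations of all reductive groups. One exists if and only if the group is connected and the weights satisfy a unimodularity condition. The resolution is then obtained from a Nakajima quiver variety and a vector space by a torus reduction. The proof classifies the free hyperk\"ahler quotients of all symplectic representations satisfying one numerical inequality. An example shows that some such inequality is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Two large families of symplectic resolutions are constructed by Hamiltonian reduction of a vector space: Nakajima's quiver varieties \cite{Nak} and hypertoric varieties \cite{BD}. The construction makes sense for any representation of any reductive group, but it usually produces singular spaces. As Okounkov points out \cite[\S 2.2]{Ok}, quivers escape this for a special reason, namely that their stabilizers are unit groups of associative algebras. This suggests the question:
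\begin{center}
Which other representations give rise to symplectic resolutions?
\end{center}
We show that, once small representations are excluded, the only ones are mixtures of these two families.

We begin by fixing notation. Let $G$ be a complex reductive group, possibly disconnected, and let $V$ be a finite dimensional representation. Replacing $G$ by its image, \emph{we always assume that the action is faithful}. Let $\mu : V \times V^* \to \mf{g}^*$ be the moment map, and set
$$
N := \mu^{-1}(0), \qquad X := N \git G .
$$
For a character $\theta$ of $G$, a superscript $\theta$ denotes the $\theta$-semistable locus. \emph{All resolutions are assumed to be projective.} Following \cite{Sch,HSS}, the representation $V$ is \emph{$k$-large} if the following hold: its principal isotropy groups are finite; the union of the principal orbits has complement of codimension at least $k$; and, for each $r \ge 1$, the points with $r$-dimensional stabilizer have codimension at least $r+k$. The last condition is called $k$-modularity.

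Herbig--Schwarz--Seaton \cite{HSS} proved that, when $V$ is $3$-large, $X$ is a symplectic singularity in the sense of Beauville \cite{Bea}. Bellamy and Schedler asked whether these singularities have symplectic resolutions. They proved that $X$ is terminal, and that there is no such resolution if $G \neq 1$ has finite abelianization \cite[Theorem 1.2, Corollary 1.3]{BS}. Fu and Liu \cite{FL} have since extended terminality, and the treatment of semi-simple groups, to $2$-large actions on smooth affine varieties. These arguments rest on $\Q$-factoriality of $X$, which fails when $G$ has infinite abelianization. That is the case in which resolutions do occur, for instance for tori \cite{BD} and for quivers \cite{BSQuiver}.

Our first result reduces the problem to one about free actions. It confirms the suggestion in \cite[\S 4]{BS} that all resolutions should come from variation of GIT.

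\begin{thm}\label{thm:git}
Let $V$ be $2$-large. The symplectic resolutions of $X$ are exactly the quotients $N^{\theta}/G$, where $\theta$ is a character such that $G$ acts freely on $N^{\theta}$. If one exists, then $G$ is connected.
\end{thm}

To say when such a $\theta$ exists we need two definitions. Let $G$ be connected, with maximal torus $T$, and let $U$ be a faithful symplectic representation. We regard the character group $\mathbb{X}(G)$ as a subgroup of $\mathbb{X}(T)$.

\begin{defn}\label{d:main}
\begin{enumerate}
\item[(a)] $U$ is \emph{$G$-unimodular} if every set of weights of $U$ whose $\Q$-span contains $\mathbb{X}(G)$ generates the group $\mathbb{X}(T)$.
\item[(b)] $U$ is \emph{of quiver type} if, after adding a trivial summand, it can be identified with $T^*\Rep(Q,\mathbf{n})$, for a quiver $Q$ and a dimension vector $\mathbf{n} = (1,n_1,\dots,n_l)$, in such a way that $G$ is generated by the image of $\prod_{i \ge 1} \GL_{n_i}$ and a torus acting by a scalar on each arrow.
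\end{enumerate}
\end{defn}

For a torus, (a) is the usual unimodularity condition of hypertoric geometry. In (b), the vertex of dimension one serves as a framing, and loops are allowed at every vertex. The case $l = 0$ is the hypertoric one. In general, up to a vector space factor, a reduction of quiver type is a torus reduction of the product of a Nakajima quiver variety and a vector space. Our main result is:

\begin{thm}\label{thm:main}
Let $V$ be an $8$-large representation of a reductive group $G$. Then $X$ admits a symplectic resolution if and only if $G$ is connected and $V \times V^*$ is $G$-unimodular. In this case $V \times V^*$ is of quiver type.
\end{thm}

The constant $8$ is independent of $G$. Two special cases are worth recording.

\begin{cor}\label{cor:main}
Let $V$ be $8$-large.
\begin{enumerate}
\item[(a)] If $\mf{g}$ has a simple factor not of type $A$, then $X$ has no symplectic resolution.
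\item[(b)] If $G = \GL_n$ with $n \ge 2$, then $X$ has a symplectic resolution if and only if $V$ is a sum of copies of $\C$, $\C^n$, $(\C^n)^*$ and $\mf{sl}_n$.
\end{enumerate}
\end{cor}

Theorem \ref{thm:main} is deduced from a statement about arbitrary symplectic representations, in which neither a polarization nor closed generic orbits are assumed. For a cocharacter $\lambda$ of $T$, viewed as an element of $\mf{t}$, put
$$
q(\lambda) := \tfrac12 \tr_U(\lambda^2) - \tr_{\mf{g}}(\lambda^2).
$$

\begin{thm}\label{thm:free}
Let $U$ be a faithful symplectic representation of a connected reductive group $G$, with quadratic moment map $\mu$. Assume that $q(\lambda) \ge 9$ for all cocharacters $\lambda \neq 0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ acts freely on $\mu^{-1}(0)^{\theta}$ for some character $\theta$.
\item[(ii)] $G$ acts freely on $\mu^{-1}(\chi)$ for some $\chi \in (\mf{g}^*)^G$.
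\item[(iii)] $U$ is $G$-unimodular.
\end{enumerate}
If they hold, then $U$ is of quiver type.
\end{thm}

The difficulty is to produce points with non-trivial stabilizer on a \emph{prescribed} fibre of the moment map. Such points are zeros of a section of a sum of line bundles, one for each root, as in the abelianization theorems of Martin \cite{Mar} and Hausel--Proudfoot \cite{HP}. We detect them with an iterated residue, a standard device in the theory of arrangements (see \cite{BV}). The outcome is a combinatorial condition in which weights count positively and roots negatively. A convexity argument then shows that the negative terms can conceal a failure of unimodularity only if $q$ has a short vector. No tables of representations are used.

Theorem \ref{thm:git} is proved in Section \ref{s:red}. The fixed points are constructed in Section \ref{s:fixed}, and the classification is carried out in Section \ref{s:free}. In Section \ref{s:small} we show that Theorem \ref{thm:free} is false with $4$ in place of $9$. We do not know whether Theorem \ref{thm:main} holds for all $3$-large representations. This and related questions are collected in Section \ref{s:open}.

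\section{Hamiltonian reductions}\label{s:red}

Let $V$ be $2$-large. We use the following known facts.
\begin{itemize}
\item The scheme $N$ is a normal irreducible variety, and $\C[N]$ is a unique factorization domain; see \cite[Proposition 3.2]{HSS} and the proof of \cite[Corollary 2.8]{BS}.
\item The closed free orbits form an open set $N_{\pri}$, which is a principal $G$-bundle over a smooth open set $X_{\pri} \subseteq X$. Both have complements of codimension at least two \cite[Lemmas 2.2 and 2.7]{BS}.
\item $X$ is a terminal symplectic singularity \cite[Theorem 1.1]{FL}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:git}]
If $G$ acts freely on $N^{\theta}$, then $N^{\theta}/G$ is smooth, symplectic and projective over $X$. Closed free orbits are semistable for every character, so the map to $X$ is an isomorphism over $X_{\pri}$. Hence it is a symplectic resolution.

Conversely, let $Y \to X$ be a symplectic resolution and $\mathcal{L}$ an ample line bundle on $Y$. The resolution is crepant and $X$ is terminal, so there are no exceptional divisors. Thus $X_{\pri}$ is an open subset of $Y$ with complement of codimension at least two. The pull-back of $\mathcal{L}$ to $N_{\pri}$ is trivial as a line bundle, because $\C[N]$ is factorial. All units on $N_{\pri}$ are constant, so the equivariant structure is given by a character $\theta$. By normality,
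$$
H^0(Y,\mathcal{L}^{n}) = H^0(X_{\pri},\mathcal{L}^{n}) = \C[N]^{G,\theta^n}.
$$
Therefore $Y = N^{\theta} \git G$. The Poisson bracket that $Y$ inherits as a Hamiltonian reduction agrees on $X_{\pri}$ with the bracket of its symplectic form, so it is non-degenerate.

Let $1 \neq g \in G$, and let $Z \subset Y$ be the closure of the image of the fixed locus of $g$ in $N^{\theta}$. The Hamiltonian vector field of a locally defined $G$-invariant function commutes with $g$ and annihilates the components of $\mu$. It therefore preserves the ideal of this fixed locus. So $Z$ is a Poisson subvariety of $Y$, and it is disjoint from $X_{\pri}$. A connected symplectic manifold has no proper non-empty Poisson subvariety. Hence $Z = \emptyset$, and the action on $N^\theta$ is free.

Finally, a resolution of a variety with log terminal singularities induces an isomorphism on fundamental groups \cite{Tak}. Since $X$ is a cone, $Y$ is simply connected. The connected covering $N^{\theta}/G^{\circ} \to Y$ has degree $|G/G^{\circ}|$, so $G = G^{\circ}$.
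\end{proof}

Largeness will enter the classification only through the following bound.

\begin{lem}\label{lem:bound}
Let $G$ be connected, let $V$ be $k$-modular with $k \ge 3$, and let $U = V \times V^*$. Then $q$ is positive definite, and $q(\lambda) \ge \min(k+1,\,2k-4)$ for all cocharacters $\lambda \neq 0$.
\end{lem}

\begin{proof}
By $k$-modularity, the set $\{(x,v) \in \mf{g} \times V : x \ne 0,\ xv = 0\}$ has dimension at most $\dim V - k$. Consequently
\begin{equation}\label{eq:rank}
\rk_V(x) \ge \dim (\Cs G \cdot x) + k \qquad \text{for all } 0 \ne x \in \mf{g}.
\end{equation}
Let $e$ be a root vector for a root that is long in its simple factor, and let $h$ be the coroot. Under the corresponding $\mf{sl}_2$, the algebra $\mf{g}$ is the sum of one adjoint representation and representations of dimension at most two. This gives $\tr_{\mf{g}}(h^2) = 2 \dim (G \cdot e) + 4$. In any representation of $\mf{sl}_2$ we have $\tr(h^2) \ge 2 \rk(e)$. So \eqref{eq:rank} yields $q(h) \ge 2k-4 > 0$. The form $q$ is invariant under the Weyl group, and it is positive on the centre because $V$ is faithful. Hence it is positive definite.

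Suppose that $|\alpha(\lambda)| \ge 2$ for some root $\alpha$. We may take $\alpha$ to be long, and orthogonal projection to $\R\alpha^{\vee}$ shows that $q(\lambda) \ge q(\alpha^{\vee}) \ge 2k-4$. If there is no such root, then $\tr_{\mf{g}}(\lambda^2) = \dim (G \cdot \lambda)$. On the other hand, \eqref{eq:rank} gives $\tr_V(\lambda^2) \ge \rk_V(\lambda) \ge \dim (G \cdot \lambda) + 1 + k$.
\end{proof}

\section{Fixed points on fibres of the moment map}\label{s:fixed}

In this section $G$ is connected and $U$ is any faithful symplectic representation. Let $G' = [G,G]$, let $\Phi$ be the set of roots, and let $M = \mathbb{X}(T)$. We identify $\mf{t}^*$ with $(\mf{g}^*)^T$. For a subspace $F \subseteq M_{\Q}$, let $T_F \subseteq T$ be the subtorus on which $M \cap F$ is trivial, and let $\Lambda_F$ be its cocharacter lattice.

For $0 \neq w \in M$, define the \emph{net multiplicity}
$$
m(w) := \dim U_w - 2 \dim \mf{g}_w = m(-w).
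$$
\emph{Every sum involving $m$ is taken over one representative of each pair $\pm w \neq 0$.} Then $q = \sum m(w) w^2$. We will also use the function
$$
\Delta(\lambda) := \sum m(w) |w(\lambda)|,
$$
which is twice the monopole dimension of \cite{GW}.

Suppose that $F \subset F'$ has codimension one. For $w \in M \cap F'$, let $|w|$ be the absolute value of its image in $(M \cap F')/(M \cap F) \cong \Z$. For $g \in T$, set
$$
\delta(g;F,F') := \sum_{w \in F',\ w(g) = 1} m(w)|w|, \qquad
\kappa(F,F') := \sum_{w \in F'} m(w)|w|^2 .
$$
Choose $\nu \in \Lambda_F$ with $|w(\nu)| = |w|$ for all $w \in M \cap F'$. For $w \notin F$, the equation $w(g\nu(z)) = 1$ has exactly $|w|$ solutions $z$. Therefore
\begin{equation}\label{eq:average}
\sum_{z \in \Cs} \delta(g\nu(z);F,F') = \kappa(F,F').
\end{equation}

\begin{defn}
A pair $(g,F)$, with $g \in T$, is \emph{positive} if there is a complete flag $0 = F_0 \subset \dots \subset F_r = F$ such that $\delta(g;F_{i-1},F_i) > 0$ for all $i$.
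\end{defn}

This property depends only on $F$ and the coset $gT_F$.

\begin{prop}\label{prop:fixed}
Let $(g,F)$ be positive. For every $\chi \in F \otimes \C \subseteq \mf{t}^*$, there is a point of $\mu^{-1}(\chi)$ fixed by $g$ and by $T_F$.
\end{prop}

\begin{proof}
We may assume that $r \geq 1$.

\emph{Step 1.} Let $L^0 = \{w \in M \cap F : w(g) = 1\}$. We construct a homomorphism $\psi: L^0 \to \Cs$ whose kernel $L$ satisfies
$$
d_i := \sum_{w \in L \cap (F_i \smallsetminus F_{i-1})} m(w) > 0 \qquad (1 \le i \le r).
$$
Suppose that $\psi$ has been defined on $L^0 \cap F_{i-1}$. Write $L^0 \cap F_i = (L^0 \cap F_{i-1}) \oplus \Z u$. An extension is determined by $z = \psi(u)$. Each $w \in L^0 \cap (F_i \smallsetminus F_{i-1})$ lies in the kernel for exactly $|w|/|u|$ values of $z$. So the sum over $z$ of the resulting numbers $d_i$ is $\delta(g;F_{i-1},F_i)/|u| > 0$, and some $z$ works.

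\emph{Step 2.} Let $\Gamma \subseteq T$ be the common kernel of the elements of $L$. It contains $g$ and $T_F$, and the torus $\bar T = T/\Gamma$ has character lattice $L$. Write $U^{\Gamma} = U^T \oplus E \oplus E^*$, where $E$ is the sum of the spaces $U_w$ over one representative of each pair $\pm w \in L \smallsetminus \{0\}$. Choose a basis of $E$ consisting of weight vectors, with weights $w_1,\dots,w_n$.

On $E \oplus E^*$, the moment map takes values in $(\mf{g}^*)^{\Gamma} = \mf{t}^* \oplus \bigoplus_{\alpha \in \Phi \cap L} \mf{g}^*_{\alpha}$. Its first component is $\mu_T(v,\xi) = \sum_a v_a \xi_a w_a$. Let $E^{\circ} \subseteq E$ be the open set of those $v$ for which $\{w_a : v_a \neq 0\}$ spans $F$. Then
$$
Z := \{(v,\xi) \in E^{\circ} \times E^* : \mu_T(v,\xi) = \chi\}
$$
is an equivariant torsor under a vector bundle on $E^{\circ}$. The complement of $E^{\circ}$ is the finite union of the subspaces $\bigoplus_{w \in H} E_w$, for hyperplanes $H \subset F$. Homotopy invariance and the localization sequence for equivariant Chow groups \cite{EG} give
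$$
A^*_{\bar T}(Z)_{\Q} = \Sym(F)/J, \qquad
J = \Big( \prod_{w_a \notin H} w_a \ : \ H \subset F \text{ a hyperplane} \Big).
$$
(This is the familiar cohomology ring of a hypertoric variety \cite{HS}.) Suppose that $\mu$ does not take the value $\chi$ on $Z$. Then its root components form a nowhere vanishing invariant section of a bundle with top Chern class $\prod_{\alpha \in \Phi \cap L} \alpha$. So this product lies in $J$.

\emph{Step 3.} It follows that the rational function
$$
\varphi := \frac{\prod_{\alpha \in \Phi \cap L} \alpha}{w_1 \cdots w_n},
$$
and every polynomial multiple of it, is a sum of fractions $f/\prod_{w_a \in H} w_a$ with $f$ a polynomial. Integrating $f$ in the direction annihilated by $H$ shows that each such fraction is a directional derivative of a fraction with the same denominator.

Choose a basis $x_1,\dots,x_r$ of $F$ with $x_i \in F_i$. A linear form in $F_i \smallsetminus F_{i-1}$ is the product of $x_i$ and a unit of $R = \Q[[x_1/x_2,\dots,x_{r-1}/x_r]]$. So all our fractions can be expanded in $R[x_1^{\pm1},\dots,x_r^{\pm1}]$. Let $\Res$ denote the coefficient of $(x_1\cdots x_r)^{-1}$. It vanishes on derivatives, and hence on all polynomial multiples of $\varphi$.

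However, $\varphi$ is the product of $\prod x_i^{-d_i}$ and a unit of $R$. Thus $\Res(\varphi \prod x_i^{d_i-1}) \neq 0$. Since every $d_i \ge 1$, this is a contradiction.
\end{proof}

Positive pairs can be enlarged as long as $q$ is positive definite. We need a slightly more general statement. For a subspace $H \subseteq M_{\Q}$, let $q_H = \sum_{w \in H} m(w) w^2$, regarded as a quadratic form on $H_{\R}^*$.

\begin{lem}\label{lem:extend}
Assume that $q_H$ is positive definite. If $(g,F)$ is positive and $F \subseteq H$, then $(g',H)$ is positive for some $g' \in gT_F$.
\end{lem}

\begin{proof}
Assume that $F \neq H$. On the annihilator of $F$ we have $q_H = \sum_{F'} \kappa(F,F') u_{F'}^2$. Here $F'$ runs over the subspaces of $H$ containing $F$ with codimension one, and $u_{F'}$ generates $(M \cap F')/(M \cap F)$. Some $\kappa(F,F')$ must be positive. By \eqref{eq:average}, the pair $(g\nu(z),F')$ is positive for some $z$. Now repeat.
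\end{proof}

\begin{cor}\label{cor:constraint}
Assume that $q$ is positive definite. Then $\mu^{-1}(\chi) \neq \emptyset$ for all $\chi \in \mf{t}^*$. If, moreover, $G$ acts freely on $\mu^{-1}(\chi)$ for some $\chi \in (\mf{g}^*)^G$, then every positive pair $(g,F)$ satisfies:
\begin{enumerate}
\item[(a)] $g \in T_F$;
\item[(b)] if $T_F \subseteq G'$, then $T_F$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(g,F)$ be positive; the pair $(1,0)$ is an example. By Lemma \ref{lem:extend}, $(g',M_{\Q})$ is positive for some $g' \in gT_F$. By Proposition \ref{prop:fixed}, $g'$ fixes a point of $\mu^{-1}(\chi)$ for every $\chi \in \mf{t}^*$. This proves the first claim and (a). If $T_F \subseteq G'$, then $(\mf{g}^*)^G \subseteq F \otimes \C$, so $T_F$ fixes a point of $\mu^{-1}(\chi)$. This proves (b).
\end{proof}

\section{Free actions}\label{s:free}

Until the end of the proof of Proposition \ref{prop:generic}, we assume that $q(\lambda) \ge 9$ for all cocharacters $\lambda \neq 0$, and that condition (ii) of Theorem \ref{thm:free} holds. In particular, Corollary \ref{cor:constraint} applies.

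Let $S$ be the union of $\Phi$ and the set of non-zero weights of $U$. Since $U$ is faithful, its weights generate $M$. We will often use the following fact: if $s \in S$ and $\alpha \in \Phi$, then $s - i\alpha \in S \cup \{0\}$ for all integers $i$ between $0$ and $s(\alpha^{\vee})$.

\begin{lem}\label{lem:decomp}
Let $(1,F)$ be positive. Every $\xi \in \Lambda_F \otimes \R$ can be written as $\sum t_i \lambda_i$, with $t_i > 0$ and $\lambda_i \in \Lambda_F \smallsetminus \mf{g}'$, in such a way that $\sum t_i\, q(\lambda_i) \le \Delta(\xi)$.
\end{lem}

\begin{proof}
Let $F'$ run over the subspaces containing $F$ with codimension one. Abbreviate $\delta_{F'} = \delta(1;F,F')$ and $\kappa_{F'} = \kappa(F,F')$. On $\Lambda_F \otimes \R$ we have
$$
\Delta = \sum_{F'} \delta_{F'} |u_{F'}|, \qquad q = \sum_{F'} \kappa_{F'} u_{F'}^2 ,
$$
where $u_{F'}$ is the linear form in the proof of Lemma \ref{lem:extend}. Take $g = 1$ in \eqref{eq:average}. For $z \neq 1$ we have $\nu(z) \notin T_{F'}$, so $\delta(\nu(z);F,F') \le 0$ by Corollary \ref{cor:constraint}(a). Hence $\kappa_{F'} \le \delta_{F'}$.

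We argue by induction on the rank of $\Lambda_F$. In rank one, either generator $\lambda$ satisfies $q(\lambda) \le \Delta(\lambda)$, and $\lambda \notin \mf{g}'$ by Corollary \ref{cor:constraint}(b).

In higher rank, consider the hyperplanes $u_{F'} = 0$ for which $\delta_{F'} > 0$. On their intersection $q \le 0$, so the intersection is zero. They therefore cut $\Lambda_F \otimes \R$ into pointed polyhedral cones. On each cone $\Delta$ is concave and positively homogeneous, hence superadditive. Writing $\xi$ as a sum of vectors $\xi_j$ on the extremal rays of a cone containing it, we get $\sum \Delta(\xi_j) \le \Delta(\xi)$. Each $\xi_j$ lies in $\Lambda_{F'} \otimes \R$ for some $F'$ with $\delta_{F'} > 0$. The pair $(1,F')$ is positive, so the inductive hypothesis applies to $\xi_j$.
\end{proof}

The next lemma is the only place where the constant $9$ is used.

\begin{lem}\label{lem:key}
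Let $\alpha_1,\dots,\alpha_j$, with $j \ge 1$, be pairwise orthogonal roots. Assume that $\alpha_1$ is long in its simple factor and that $q(\alpha_1^{\vee}) \le q(\alpha_i^{\vee})$ for all $i$. Let $F$ be a subspace which contains no root and is spanned by weights of $U$ vanishing on all the $\alpha_i^{\vee}$. Then
$$
\alpha_1 + \dots + \alpha_j \notin 2M + (M \cap F).
$$
\end{lem}

\begin{proof}
Suppose otherwise, and put $q_1 = q(\alpha_1^{\vee})$. Since $\alpha_1$ is long, the only roots $\beta$ with $|\beta(\alpha_1^{\vee})| \ge 2$ are $\pm\alpha_1$. As $m \geq -2$ on roots and $m \ge 0$ elsewhere,
\begin{equation}\label{eq:four}
\Delta(\alpha_1^{\vee}) - q_1 = \sum m(w)\big(|w(\alpha_1^{\vee})| - w(\alpha_1^{\vee})^2\big) \le 4 .
\end{equation}
The pair $(1,F)$ is positive, as one sees from the flag defined by a basis of weights. Apply Lemma \ref{lem:decomp} to $\alpha_1^{\vee} \in \Lambda_F$. We have $\sum t_i \alpha_1(\lambda_i) = 2$ and $\sum t_i q(\lambda_i) \le q_1+4$. So one of the $\lambda_i$, say $\lambda$, satisfies
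$$
2 q(\lambda) \le c\,(q_1+4), \qquad \text{where } c := \alpha_1(\lambda).
$$
In particular, $c \geq 1$.

Put $\sigma = \sum_i \alpha_i(\lambda)^2$. It is even, because $\sum_i \alpha_i(\lambda)$ is even by our supposition. As $\sigma \ge c^2$, it follows that $\sigma \ge 2c$. The cocharacter
$$
\eta := 2\lambda - \sum_i \alpha_i(\lambda)\alpha_i^{\vee}
$$
is non-zero, because $\lambda \notin \mf{g}'$. It is annihilated by every $\alpha_i$. By Weyl invariance, $\eta,\alpha_1^{\vee},\dots,\alpha_j^{\vee}$ are pairwise orthogonal for $q$. Thus $4q(\lambda) \ge q(\eta) + \sigma q_1$, and we obtain
\begin{equation}\label{eq:key}
q(\eta) + (\sigma - 2c)\, q_1 \le 8c .
\end{equation}
The left side is at least $9(1+\sigma-2c)$. This exceeds $8c$ if $c = 1$, and also if $c = 2$ and $\sigma \ge 6$. For $c \ge 3$ it is at least $9(c-1)^2 > 8c$. In the remaining case $c=2$ and $\sigma = 4$, so $\eta = 2(\lambda - \alpha_1^{\vee})$ and $q(\eta) \ge 36 > 16$. Hence \eqref{eq:key} is impossible.
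\end{proof}

\begin{lem}\label{lem:mod2}
Every linearly independent subset of $S$ remains independent in $M/2M$.
\end{lem}

\begin{proof}
We first show that $\Phi$ is simply laced. A subsystem of type $B_2$ contains two orthogonal long roots whose sum is twice a root. A subsystem of type $G_2$ contains a long root and an orthogonal short root with the same property. On each simple factor, $q$ is a positive multiple of the Killing form. So both cases contradict Lemma \ref{lem:key} with $F = 0$.

Now let $B$ be a counterexample to the lemma with as few elements as possible and, subject to this, with as many roots as possible. Its unique relation modulo $2$ is $\sum_{b \in B} b \in 2M$. Let $B' = B \smallsetminus \Phi$, and let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. We make two observations.

\emph{If $\alpha \in B \cap \Phi$, then all other elements of $B$ vanish on $\alpha^{\vee}$.} Indeed, if $b(\alpha^{\vee}) \ne 0$, then one of $b \pm \alpha$ lies in $S$. Substituting it for the two elements $b$ and $\alpha$ gives a smaller counterexample.

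\emph{The module $\Z_{(2)}B'$ contains no root.} Suppose that $\beta = \sum_{b \in B'} c_b b$ is a root, and let $I$ be the set of $b$ with $c_b \notin 2\Z_{(2)}$. If $I = \emptyset$, then $\{\beta\}$ is a counterexample. So $B$ consists of a single root and $B' = \emptyset$, which is absurd. If $I \ne \emptyset$, then $(B \smallsetminus I) \cup \{\beta\}$ is a counterexample. It is either smaller than $B$, or of the same size with more roots. This is again a contradiction.

Let $F = \Q B'$. Suppose that $B$ contains a root. Then $B'$ is independent modulo $2$, so $M \cap F \subseteq \Z_{(2)}B'$, and $F$ contains no root. The roots in $B$, suitably ordered, contradict Lemma \ref{lem:key}.

Suppose instead that $B = B'$, and let $L = M \cap \Z_{(2)}B$. As $B$ has exactly one relation modulo $2$, the quotient $(M \cap F)/L$ is a non-trivial cyclic $2$-group. Choose $g \in T$ whose kernel on $M \cap F$ is $L$. Then $g \notin T_F$. But $L$ contains $B$ and no root, so $(g,F)$ is positive. This contradicts Corollary \ref{cor:constraint}(a).
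\end{proof}

The following cocharacter will turn out to be $\mathrm{diag}(t,1,\dots,1)$ in a general linear group.

\begin{lem}\label{lem:eps}
For each root $\alpha$ there is a cocharacter $\varepsilon$ with $\alpha(\varepsilon) = 1$ such that, for all $s \in S$:
\begin{enumerate}
\item[(a)] $s(\varepsilon) \in \{0,\pm1\}$, and $s(\varepsilon) = 0$ whenever $s(\alpha^{\vee}) = 0$;
\item[(b)] $s - s(\varepsilon)\alpha \in S \cup \{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of $\{s \in S: s(\alpha^{\vee}) = 0\}$ does not contain $\alpha$. Enlarge it to a hyperplane $H$ that is spanned by elements of $S$ and does not contain $\alpha$. Let $\varepsilon$ be the primitive cocharacter annihilated by $H$ with $\alpha(\varepsilon) > 0$.

Let $s \in S \smallsetminus H$. Together with a basis of $H$ taken from $S$, it forms a basis of $M/2M$, by Lemma \ref{lem:mod2}. So $s(\varepsilon)$ is odd. This applies in particular to $\alpha$. Since $s(\alpha^{\vee}) \neq 0$, one of $s \pm \alpha$ lies in $S \cup \{0\}$. Its value on $\varepsilon$ is even, and hence zero. Thus $s(\varepsilon) = \mp\alpha(\varepsilon)$. As $S$ generates $M$, we conclude that $\alpha(\varepsilon) = 1$, and both claims follow.
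\end{proof}

\begin{prop}\label{prop:unimod}
Every linearly independent subset of $S$ is part of a $\Z$-basis of $M$.
\end{prop}

\begin{proof}
If not, there are a subspace $F$ and an element $g \in T \smallsetminus T_F$ such that $S_g = \{s \in S \cap F : s(g) = 1\}$ spans $F$. Choose them with $\dim F$ minimal. If $S_g$ contains no root, then $(g,F)$ is positive, contrary to Corollary \ref{cor:constraint}(a).

So let $\alpha \in S_g$ be a root, take $\varepsilon$ as in Lemma \ref{lem:eps}, and put $F_1 = F \cap \varepsilon^{\perp}$. The elements $s - s(\varepsilon)\alpha$, for $s \in S_g$, span $F_1$ and lie in $S_g \cup \{0\}$. Moreover $M \cap F = (M \cap F_1) \oplus \Z\alpha$, so $g \notin T_{F_1}$. This contradicts minimality.
\end{proof}

\begin{prop}\label{prop:quiver}
The representation $U$ is of quiver type.
\end{prop}

\begin{proof}
\emph{The groups.} We have seen that $\Phi$ is simply laced. A subsystem of type $D_4$ contains four orthogonal roots whose sum is twice a root, which Lemma \ref{lem:mod2} forbids. So $G'$ is covered by a product of groups $\SL_{n_i}$.

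Fix one factor $\SL_n$, and take $\varepsilon$ for its root $\alpha = e_1-e_2$. By Lemma \ref{lem:eps}(a), $\varepsilon$ is annihilated by the roots of the other factors and by the roots $e_a - e_b$ with $a,b \ge 3$. If $n \geq 3$, the values of $e_1-e_3$ and $e_2-e_3$ on $\varepsilon$ are $(1,0)$ or $(0,-1)$. Replacing $\varepsilon$ by $-s_{\alpha}(\varepsilon)$, where $s_\alpha$ is the reflection, preserves the properties in Lemma \ref{lem:eps} and exchanges these two cases. So we may assume that $\varepsilon(t)$ acts on $\SL_n$ as conjugation by $\mathrm{diag}(t,1,\dots,1)$.

Thus $\varepsilon$ extends $\SL_n \to G$ to a homomorphism $\GL_n \to G$. Taken together, these give a homomorphism $\prod \GL_{n_i} \to G$. It sends the scalar cocharacter $z_i$ of $\GL_{n_i}$ into the centre of $G$.

\emph{The summands.} Let $U_1$ be an irreducible summand of $U$, with highest weight $s$. Suppose that $s(\beta^{\vee}) \ge 2$ for some root $\beta$. Then $s - 2\beta \in S \cup \{0\}$ is congruent to $s$ modulo $2$. By Lemma \ref{lem:mod2}, $s$ is proportional to $\beta$, and by Proposition \ref{prop:unimod}, $s = \beta$. Hence $U_1 \cong \mf{sl}_{n_i}$ for some $i$.

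Otherwise, as a representation of $\prod \SL_{n_i}$, the summand $U_1$ is a tensor product of exterior powers $\bigwedge^{k_i}\C^{n_i}$ with $0 \le k_i < n_i$. If $2 \le k_i \le n_i-2$, there are two weights which vanish on $(e_1-e_2)^{\vee}$ and differ by $e_1+e_2-e_3-e_4$. Their values on $\varepsilon$ differ, contrary to Lemma \ref{lem:eps}(a). So $k_i \in \{0,1,n_i-1\}$. The same lemma now shows that $\GL_{n_i}$ acts on $U_1$ by copies of the trivial representation, of the standard representation, or of its dual.

At most two of the $k_i$ are non-zero. Indeed, suppose that $\alpha,\beta,\gamma$ are roots of different factors, and that $s$ takes the value $1$ on each of their coroots. The weights
$$
s,\quad s-\alpha-\beta,\quad s-\alpha-\gamma,\quad s-\beta-\gamma
$$
have sum in $2M$, so they are linearly dependent. This forces $s$ to lie in the span of the three roots, and so $2s = \alpha+\beta+\gamma$. That contradicts Lemma \ref{lem:mod2}.

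\emph{The orientations.} Form a graph with a vertex for each $\GL_{n_i}$ and an edge for each summand involving two factors. The cocharacters $z_i$ at the two ends of an edge act on the summand with weights $\pm 1$. Call the edge \emph{twisted} if these two weights agree. We claim that every cycle has an even number of twisted edges.

Number the vertices of a cycle by $t \in \Z/p$, where $p \geq 2$, and let $\alpha_t$ be the root $e_1-e_2$ at the vertex $t$. Let $a_t$ and $b_t$ be the weights of $z_t$ and $z_{t+1}$ on the edge from $t$ to $t+1$. In that summand, let $s_t$ be the weight of the tensor product of the first basis vectors, and $s_t'$ that of the second basis vectors. Then
$$
s_t - s_t' = a_t\alpha_t + b_t\alpha_{t+1}, \qquad \text{and so} \qquad \sum_t (s_t+s_t') \in 2M .
$$
Suppose that the number of twisted edges is odd. Then the $p \times p$ matrix whose row $t$ has $a_t$ in column $t$ and $b_t$ in column $t+1$ has determinant $\pm2$. Hence the differences $s_t-s_t'$ are linearly independent. They vanish on the span of the $z_t$, on which the $s_t$ are independent for the same reason. So the $2p$ weights $s_t,s_t'$ are independent, contradicting Lemma \ref{lem:mod2}. This proves the claim.

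By the claim, after applying the inverse transpose automorphism to some of the $\GL_{n_i}$, no edge is twisted. The only self-dual irreducible summands of $U$ are the trivial and adjoint ones. These are orthogonal, so they have even multiplicity, and $U$ is the sum of a representation and its dual. After completing each $\mf{sl}_{n_i}$ to $\mf{gl}_{n_i}$, this representation is $\Rep(Q,\mathbf{n})$ for a quiver $Q$. Finally, $G$ is generated by the images of the $\GL_{n_i}$ and its connected centre, and the latter acts by a scalar on each arrow.
\end{proof}

\begin{prop}\label{prop:generic}
No hyperplane spanned by weights of $U$ contains $\mathbb{X}(G)$.
\end{prop}

\begin{proof}
Suppose that $H$ is such a hyperplane, and let $\lambda$ generate $\Lambda_H$. Then $\lambda \in \mf{g}'$, and $s(\lambda) \in \{0,\pm1\}$ for all $s \in S$ by Proposition \ref{prop:unimod}. We will show that $q_H$ is positive definite. Lemma \ref{lem:extend}, applied to $(1,0)$, then gives a positive pair $(g,H)$, which contradicts Corollary \ref{cor:constraint}(b).

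We have $q_H(x) = \frac12 \tr_{U^{\lambda}}(x^2) - \tr_{\mf{g}^{\lambda}}(x^2)$. This form is invariant under the Weyl group of the Levi subalgebra $\mf{g}^{\lambda}$. On the centre of $\mf{g}^{\lambda}$ it is a sum of squares of weights spanning $H$, so there it is positive definite modulo $\lambda$. It remains to check that $q_H(\alpha^{\vee}) > 0$ for each root $\alpha \in H$.

Let $\alpha = e_1-e_2$ belong to the factor $\SL_n$. On each $\C^{n_i}$, the element $\lambda$ is traceless, and has either one eigenvalue or two eigenvalues differing by $1$. Let $a$ be its eigenvalue on the first two basis vectors of $\C^n$, and let $\tau n$ be the multiplicity of $a$. We claim that
$$
q_H(\alpha^{\vee}) = \tau\, q(\alpha^{\vee}),
$$
which finishes the proof. We compare the traces of $(\alpha^\vee)^2$ on each summand of $U$ or $\mf{g}$ and on its $\lambda$-fixed part. For $\mf{sl}_n$ they are $4n$ and $4\tau n$. Up to duality, any other summand on which $\SL_n$ acts non-trivially is $\C^n \otimes E$, where $E$ is one-dimensional or is the standard or dual representation of another factor. We must show that the $(-a)$-eigenspace of $\lambda$ on $E$ has dimension $\tau \dim E$.

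If $\tau = 1$, then $a = 0$. The eigenvalues on $E$ are then integers which differ by at most $1$ and have sum zero, so they all vanish. If $\tau < 1$, we may change the sign of $\lambda$ so that the other eigenvalue on $\C^n$ is $a-1$. Then $a = 1-\tau$. For each eigenvalue $b$ on $E$, both $a+b$ and $a+b-1$ lie in $\{0,\pm 1\}$, so $a+b \in \{0,1\}$. The mean of $a+b$ over $E$ is $a = 1-\tau$. Hence $a + b = 0$ on a subspace of dimension $\tau \dim E$.
\end{proof}

We now drop the standing assumptions and prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Note first that if $T$ acts freely on an affine $G$-variety, then so does $G$. Indeed, the stabilizers of points in closed orbits are reductive and contain no semi-simple element other than $1$, so they are trivial. It follows that all orbits are closed.

(ii) implies (iii). By Proposition \ref{prop:generic}, a set of weights whose span contains $\mathbb{X}(G)$ spans $M_{\Q}$. By Proposition \ref{prop:unimod}, it generates $M$. The last assertion of the theorem is Proposition \ref{prop:quiver}.

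(iii) implies (i). No hyperplane spanned by weights contains $\mathbb{X}(G)$, so we can choose a character $\theta$ lying on none of them. If $x \in U^{\theta}$, then $\theta$ is in the span of the weights occurring in $x$. These weights therefore span $M_{\Q}$, and so they generate $M$. Hence $T$ acts freely on $U^{\theta}$. This set is a union of $G$-stable affine open sets, so $G$ acts freely too.

(i) implies (ii). This is the usual hyperk\"ahler rotation. Choose a maximal compact subgroup $K$ containing the compact part of $T$, and a $K$-invariant quaternionic Hermitian structure on $U$ compatible with the symplectic form. Suppose that $G$ does not act freely on $\mu^{-1}(d\theta)$. Then some $t \neq 1$ in $T \cap K$ has a fixed point there. Let $x$ be such a fixed point of minimal norm. The real moment map $\mu_{\R}(x)$ vanishes on the centralizer of $t$ and is $t$-invariant, so it is zero. The unit quaternions commute with $K$ and rotate $(\mu_{\R},\mathrm{Re}\,\mu,\mathrm{Im}\,\mu)$. So a quaternionic multiple of $x$ is a $t$-fixed point of $\mu^{-1}(0)$ at the real moment map level defined by $\theta$. Such a point is $\theta$-semistable \cite[\S 6]{King}, contradicting (i).
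\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:git}, a symplectic resolution exists if and only if $G$ is connected and $U = V \times V^*$ satisfies condition (i) of Theorem \ref{thm:free}. That theorem applies by Lemma \ref{lem:bound} with $k = 8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) is immediate. For (b), suppose that a resolution exists, and consider the homomorphism $\GL_n \to G$ of Proposition \ref{prop:quiver}. Since $\SL_n$ acts faithfully, some summand pulls back to the standard representation or its dual. So the homomorphism is injective, hence an automorphism, and $V$ has the stated form.

Conversely, let $V$ have this form. Its weights are among the $e_i - e_j$ with $0 \le i,j \le n$, where $e_0 = 0$. Regard them as edges of a graph on $\{0,\dots,n\}$. The span of a set of edges contains $e_1+\dots+e_n$ only if they connect every vertex to $0$. In that case they generate $\Z^n$.
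\end{proof}

\section{Remarks on small representations}\label{s:small}

A lower bound on $q$ is needed in Theorem \ref{thm:free}, and positive definiteness is not enough.

\begin{example}\label{ex:spinor}
Let $G = (\SL_4 \times \Cs)/\langle(-1,-1)\rangle$ and $V = (\bigwedge^2\C^4)^{\oplus k} \oplus \C^4$ with $k \ge 5$. Here $\Cs$ acts by scalars on the last summand and trivially on the others. The representation $U = V \times V^*$ is not of quiver type. Identify $\SL_4/\{\pm1\}$ with $\mathrm{SO}_6$. A cocharacter is then a pair $(x,f)$ with $x \in \Z^3$ and $f \in \frac12(x_1+x_2+x_3) + \Z$, and
$$
q(x,f) = (2k-7)\,|x|^2 + 4f^2 .
$$
The minimum of $q$ on non-zero cocharacters is $4$.

Let $0 \neq \chi \in (\mf{g}^*)^G$. The fibre $\mu^{-1}(\chi)$ is non-empty by Corollary \ref{cor:constraint}, and we claim that $G$ acts freely on it. Let $(v,\xi) \in \mu^{-1}(\chi)$, and write $v = (y_1,\dots,y_k,u)$. Then $\chi$ vanishes on $\mf{g}_v$, so $u \ne 0$. The stabilizer of $u$ in $G$ maps isomorphically onto the stabilizer in $\mathrm{SO}_6$ of the maximal isotropic subspace $I = u \wedge \C^4$. On its Lie algebra, $\chi$ is a non-zero multiple of the trace on $I$.

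Suppose that a semi-simple element $g \neq 1$ fixes $v$. Choose a $g$-stable isotropic complement $I^*$ to $I$, and decompose $I = I^g \oplus I_1$ under $g$. Then $I_1 \neq 0$. Consider the cocharacter with weight $1$ on $I_1$, weight $-1$ on $I_1^*$, and weight $0$ on the fixed space of $g$. It fixes $v$, and $\chi$ is non-zero on it. This contradiction proves the claim.
\end{example}

The representation $V$ in this example is not $k$-large for any $k$, since its generic orbits are not closed. So it leaves room for improvement in Theorem \ref{thm:main}. In one common situation the proof already gives this.

\begin{remark}
Theorem \ref{thm:main} holds for every $3$-large $V$ that contains the adjoint representation $\mf{g}'$. In this case $m \ge 0$, so the right sides of \eqref{eq:four} and \eqref{eq:key} can be replaced by zero. Lemma \ref{lem:key}, and with it Theorem \ref{thm:free}, then requires only that $q$ be positive definite. This holds by Lemma \ref{lem:bound}.
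\end{remark}

\section{Open questions}\label{s:open}

For representations that are $2$-large but not $8$-large, Theorem \ref{thm:git} gives a criterion, but we have not obtained a classification.

\begin{question}
Does Theorem \ref{thm:main} hold for all $3$-large representations? Can the constant $9$ in Theorem \ref{thm:free} be lowered to $5$?
\end{question}

By Example \ref{ex:spinor}, the constant $5$ would be optimal. That example depends on the isomorphism $\mf{sl}_4 \cong \mf{so}_6$, which suggests that exceptions are rare.

\begin{question}
Can one list the representations that are not of quiver type, for which $q$ is positive definite and $G$ acts freely on a central fibre of the moment map?
\end{question}

Corollary \ref{cor:constraint} and Lemma \ref{lem:decomp} remain valid in this generality. Our proof shows that every such representation admits a solution of the inequality \eqref{eq:key}.

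\end{document}
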